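\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{cite}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dhs}{\textsc{$d$-Hitting Set}}
\newcommand{\near}[1]{\mathrm{Near}_{#1}(g)}
\newcommand{\slot}{\mathrm{slot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Superlinear lower bound on kernels for \textsc{$d$-Hitting Set}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \dhs\ problem asks whether $k$ vertices suffice to meet all the hyperedges of a hypergraph whose hyperedges have at most $d$ vertices.
We show that for every $d \geq 5$ the problem has no kernel with $O(k)$ vertices, unless nondeterministic circuits of polynomial size can refute 3-CNF formulas with random signs and a linear number of clauses.
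Under the corresponding assumption for $n^{1+\gamma}$ clauses, there is no kernel with $o(k(\log k/\log\log k)^{1/d})$ vertices and no compression to $o(k^d \log k/\log\log k)$ bits.
The bounds also hold for randomized algorithms without false positives.
In contrast, we give a randomized compression with false positives that uses only $O(k^d)$ bits.
\end{abstract}

\section{Introduction}

An instance of \dhs\ consists of an integer $k$ and a hypergraph $G$ whose hyperedges have at most $d$ vertices each.
It is a yes-instance if some set of at most $k$ vertices meets all the hyperedges.
The case $d=2$ is \textsc{Vertex Cover}, and larger values of $d$ capture vertex deletion to graph classes with finitely many forbidden subgraphs.
Throughout, $d$ is a constant.

For $d=3$, branching algorithms with running times $O^*(2.270^k)$, $O^*(2.179^k)$, $O^*(2.0755^k)$, and $O^*(2.0409^k)$ are due to
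Niedermeier and Rossmanith~\cite{NR}, Fernau~\cite{Fernau}, Wahlstr\"om~\cite{Wahlstrom}, and Tsur~\cite{Tsur}, respectively.
Kundu et al.~\cite{Kundu} showed that a subexponential algorithm for \textsc{3-SAT} gives an $O^*(2^{o(k)})$-time algorithm for every $d$,
and such an algorithm for \textsc{3-SAT} is announced in~\cite{OpenAI}.
We do not use these results, but they raise a sharper question.
Can \dhs\ be reduced in polynomial time to \textsc{$d$-SAT} with $O(k)$ variables?
By standard encodings (see~\cite{SX}), this is the same as asking for a kernel with $O(k)$ vertices.

For $d=2$, a kernel with $2k$ vertices follows from the work of Nemhauser and Trotter~\cite{NT}.
For general $d$, the sunflower kernel has $O(k^d)$ hyperedges~\cite{FG}, and therefore $O(k^d\log k)$ bits.
Abu-Khzam~\cite{AK} and van Bevern~\cite{vB} gave kernels with $O(k^{d-1})$ vertices.
Sheng and Xiao~\cite{SX} recently gave a deterministic kernel with $O(k^{7/4}\log^{3/2}k)$ vertices,
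and a randomized kernel without false positives that has $O(k\log^3 k)$ vertices.
Whether $O(k)$ vertices suffice is a long-standing problem (see~\cite{SX} for its history).
On the negative side, Dell and van Melkebeek~\cite{DvM} ruled out compressions to $O(k^{d-\epsilon})$ bits unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.
This does not exclude a kernel with $O(k)$ vertices, which may have $\Theta(k^d)$ bits.

In this paper we give a negative answer for every $d\geq 5$, under an average-case analogue of $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$.
A \emph{pattern} with $n$ variables and $m$ clauses specifies three variables for each clause, and a choice of $3m$ signs turns it into a 3-CNF formula.
A nondeterministic circuit whose input is the vector of signs \emph{refutes} the pattern if it accepts at least half of these vectors, and accepts no vector whose formula is satisfiable.
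We say that \emph{$m(n)$ clauses are easy} if for every large $n$, every pattern with $n$ variables and $m(n)$ clauses is refuted by a nondeterministic circuit of size $n^{O(1)}$.
We use two hypotheses.
\begin{enumerate}[(H1)]
\item There is no constant $\Delta$ such that $\Delta n$ clauses are easy.
\item There is a constant $\gamma>0$ such that $\lceil n^{1+\gamma}\rceil$ clauses are not easy.
\end{enumerate}
These are versions of Feige's hypothesis~\cite{Feige} for nondeterministic circuits (see~\cite{HS} for the nondeterministic form).
They differ from the usual formulation in that the circuit may depend on the pattern, and the hard patterns need not be random.
Refutations of polynomial size are known only from about $n^{1.4}$ clauses~\cite{FKO,GKM}.
A subexponential algorithm for \textsc{3-SAT} does not by itself contradict either hypothesis.

Our main result, Theorem~\ref{thm:main}, is the following for every $d\geq5$.
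Under (H1), \dhs\ has no compression to $O(k^d)$ bits, and thus no kernel with $O(k)$ vertices.
Under (H2), it has no compression to $o(k^d\log k/\log\log k)$ bits, and thus no kernel with $o(k(\log k/\log\log k)^{1/d})$ vertices.
Both statements cover randomized algorithms without false positives.
Hence, under (H2), the size of the sunflower kernel is optimal up to a factor of $\log\log k$,
and the logarithmic factor in the kernel of Sheng and Xiao can at best be replaced by a smaller power of $\log k$.
The hypotheses can also be replaced by the existence of suitable local pseudorandom generators (Theorem~\ref{thm:local}).
Our proof does not cover $d=3,4$, and we do not know whether $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$ suffices.

The restriction on the error is necessary.
In Theorem~\ref{thm:upper} we give, for every $d$, a randomized compression to $O(k^d)$ bits whose only errors are false positives of probability at most $2^{-k}$.
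So under (H1), randomized compression for this problem is strictly stronger than deterministic compression.

The idea of the lower bound is to store $\Theta(k^{d-1})$ strings in one instance, each with $\Theta(k)$ symbols from a large alphabet.
A solution selects one string and must contain one vertex for each of its symbols.
The obstacle is that the selection can be canceled at the cost of a single vertex.
Therefore, the vertices of the symbols must be forced by some other part of the instance, and this part can produce only $2^{O(k)}$ different strings.
We construct such a part whose strings are the outputs of a local generator.
A small compression then gives short proofs that a random string is not one of these outputs.

Several ingredients come from earlier work.
The selection of a string follows the compositions of Dell and Marx~\cite{DM}.
The rounded linear functions of Section~\ref{sec:construction} are modeled on the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS}.
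We decode them with a linearity test~\cite{BLR} and the averaging argument of Kazhdan~\cite{Kazhdan}.
The passage from a compression to a proof system goes back to Fortnow and Santhanam~\cite{FS}, and we use an entropy bound as Drucker~\cite{Drucker} does.
Harnik and Naor~\cite{HN} observed that sparse languages can be compressed by hashing, which is the starting point of Theorem~\ref{thm:upper}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and logarithms are to base~2.
For $z\in\R/\Z$, $\|z\|$ is the distance from $z$ to $0$.
The \emph{density} of a set $A\subseteq\{0,1\}^m$ is $|A|/2^m$.

We describe our hypergraphs with positive integer weights on the vertices.
To remove the weights, replace a vertex of weight $w$ by $w$ copies, and replace a hyperedge by all the ways to choose one copy of each of its vertices.
A set meets all the copies of a hyperedge $e$ if and only if it contains all the copies of some vertex of $e$.
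Thus, the minimum size of a hitting set in the new hypergraph equals the minimum weight in the old one.

A \emph{compression of size $s(k)$} consists of a language $L$ and a randomized polynomial-time algorithm that maps an instance $(G,k)$ to a string of at most $s(k)$ bits.
It is \emph{sound} if a no-instance is never mapped into $L$, and every yes-instance is mapped into $L$ with probability at least $1/2$.
A deterministic kernel is a sound compression.
So is the randomized kernel of~\cite{SX}, if it is stopped with a negative answer after four times its expected running time.
A kernel with $N(k)$ vertices gives a compression of size $O(N(k)^d)$, by recording one bit for every possible hyperedge.

A function $g\colon\{0,1\}^n\to\{0,1\}^m$ is \emph{$q$-local} if there are indices $i(j,a)\in[n]$ and Boolean functions $P_j$ such that
\[ g(x)_j=P_j(x_{i(j,1)},\ldots,x_{i(j,q)}) \quad\text{for every } j\in[m]. \]
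Let $\near{\eta}$ be the set of strings at Hamming distance at most $\eta m$ from the range of $g$.
A nondeterministic circuit \emph{avoids} a set if it accepts no string of the set.

We use the following known results.
\begin{enumerate}[(F1)]
\item
Suppose that a promise problem has a private-coin interactive proof with a constant number of messages, completeness $0.8$, and soundness $0.6$.
Then it has an Arthur--Merlin protocol~\cite{GS,BM}, and hence nondeterministic circuits of polynomial size.
\item
Given an integer matrix $M$, one can compute in polynomial time a number $\Lambda$ with $\Lambda^*\leq\Lambda\leq2\Lambda^*$,
where $\Lambda^*$ is the maximum of $x^{T}Mx'$ over all $\pm1$ vectors $x,x'$.
This follows from semidefinite programming and Grothendieck's inequality~\cite{AN}.
\item
If $A\subseteq\{0,1\}^m$ has density $p>0$, then the strings at distance at least $\tau$ from $A$ have density at most $e^{-\tau^2/m}/p$.
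This follows from the bounded differences inequality~\cite{McDiarmid}.
\end{enumerate}

\section{The construction}\label{sec:construction}

Fix constants $q\geq2$ and $d\geq q+2$.
Let $g\colon\{0,1\}^n\to\{0,1\}^m$ be a $q$-local function, and let $r\geq1$ be an integer.
We define
\[ B=(32r)^{8r} \quad\text{and}\quad \eta=2^{-3r-5}, \]
and we assume that $m\geq Bn$.
The elements of $C=\{0,1\}^r$ are called \emph{words}, and the elements of $[m]$ are called \emph{positions}.
We apply $P_j$ to words coordinate by coordinate.
For $\mathbf{c}=(c_1,\ldots,c_n)\in C^n$, let $g_j(\mathbf{c})=P_j(c_{i(j,1)},\ldots,c_{i(j,q)})\in C$.

We first encode a word by a table over an alphabet of constant size.
The encoding will have many disjoint pairs of entries, each of which determines the entire word.

Let $\nu=8r$.
Choose vectors $v_c\in\{-1,1\}^\nu$ for $c\in C$ whose pairwise Hamming distances are greater than $\nu/4$.
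This can be done greedily, since by Hoeffding's inequality a ball of radius $\nu/4$ contains at most an $e^{-r}$ fraction of the vectors.
Let $Q=4\nu$ and $X=\Z_Q^\nu$, so $|X|=B$.
Let $\epsilon=1/144$, and let $K$ be the set of the 144 multiples of $\epsilon$ in $\R/\Z$.
For $c\in C$ and $x\in X$, define $\chi_c(x)=\langle x,v_c\rangle/Q\in\R/\Z$, and let $f_c(x)$ be a point of $K$ nearest to $\chi_c(x)$.
Then
\begin{equation}\label{eq:round}
\|f_c(x+y)-f_c(x)-\chi_c(y)\|\leq\epsilon \quad\text{for all } x,y\in X.
\end{equation}
Two pairs $(x,\beta),(x',\beta')\in X\times K$ \emph{identify} $c$ if $c$ is the only word with $f_c(x)=\beta$ and $f_c(x')=\beta'$.
A function $f\colon D\to K$, where $D\subseteq X$, is \emph{locally consistent} if on every set of at most four points of $D$ it agrees with some $f_c$.

\begin{lemma}\label{lem:decode}
Let $f\colon D\to K$ be locally consistent, where $|X\setminus D|<B/3$.
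There are $c\in C$ and $u\in X$ such that whenever $x,x+u\in D$, the pairs $(x,f(x))$ and $(x+u,f(x+u))$ identify~$c$.
\end{lemma}
\begin{proof}
For every $y\in X$ choose $x_y$ with $x_y,x_y+y\in D$, and let $h(y)=f(x_y+y)-f(x_y)$.
If $x,x+y\in D$, then some $f_c$ agrees with $f$ on $x,x+y,x_y,x_y+y$.
By~\eqref{eq:round},
\begin{equation}\label{eq:h}
\|f(x+y)-f(x)-h(y)\|\leq2\epsilon.
\end{equation}
For all $y,y'\in X$ there is an $x$ such that $x,x+y,x+y+y'\in D$.
Applying~\eqref{eq:h} three times shows that $h(y)+h(y')-h(y+y')$ has a real representative $e(y,y')\in[-6\epsilon,6\epsilon]$.
For every $z\in X$, the real number
\[ e(y,y')+e(y+y',z)-e(y',z)-e(y,y'+z) \]
is an integer of absolute value at most $24\epsilon<1$, so it is $0$.
Let $b(y)$ be the average of $e(y,z)$ over $z\in X$.
Averaging the last expression over $z$ gives $e(y,y')=b(y)+b(y')-b(y+y')$.
Thus, $\chi=h-b$ is a homomorphism from $X$ to $\R/\Z$.
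Namely, $\chi(y)=\langle y,u\rangle/Q$ for some $u\in X$.
Since $|b(y)|\leq6\epsilon$, inequalities~\eqref{eq:round} and~\eqref{eq:h} give the following.
If $x,x+y\in D$ and $f_c$ agrees with $f$ on $x$ and $x+y$, then
\begin{equation}\label{eq:close}
\|\chi_c(y)-\chi(y)\|\leq9\epsilon=1/16.
\end{equation}
In particular, for every $y$ there is a word $c$ that satisfies~\eqref{eq:close}.

We claim that every coordinate $u_l$ of $u$ is $1$ or $-1$.
Let $y$ be the $l$-th unit vector multiplied by $\lambda\in\Z_Q$.
By~\eqref{eq:close}, every $\lambda$ satisfies
\[ \|\lambda(u_l-1)/Q\|\leq1/16 \quad\text{or}\quad \|\lambda(u_l+1)/Q\|\leq1/16. \]
If $a\in\Z_Q$ is nonzero and $\lambda$ is uniform, then $\lambda a/Q$ is uniform on a subgroup of some order $o\geq2$.
At most $1+2\lfloor o/16\rfloor\leq o/2$ points of this subgroup are within $1/16$ of $0$.
So if $u_l\neq\pm1$, each of the two inequalities holds for at most half of the values of $\lambda$.
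Both hold for $\lambda=0$, and therefore some $\lambda$ satisfies neither, a contradiction.

Now take $y=u$.
If $\delta$ is the Hamming distance between $u$ and $v_c$, then $\chi(u)-\chi_c(u)=2\delta/Q=\delta/(2\nu)$.
Hence~\eqref{eq:close} implies that $\delta\leq\nu/8$, and at most one word $c$ has this property.
This word is the only one that can agree with $f$ on two points $x,x+u\in D$.
By local consistency, it does agree with $f$ on them.
\end{proof}

We also need to let a few positions take arbitrary values.
For this we use a concentrator~\cite{Pinsker}.
Let $m'=\lceil m/2^r\rceil$, and call the elements of $[m']$ \emph{slots}.
Every position $j$ is given three slots $\slot(j,1),\slot(j,2),\slot(j,3)$.
A set of positions is \emph{assignable} if each of its positions can choose one of its slots so that the chosen slots are distinct.

\begin{lemma}\label{lem:slots}
The slots can be given so that every set of at most $r\eta m$ positions is assignable.
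\end{lemma}
\begin{proof}
Choose the $3m$ slots independently and uniformly.
Let $1\leq l\leq r\eta m$, and note that $r\eta m\leq m/(32\cdot4^r)\leq m'$.
The probability that some $l$ positions have all their slots in a set of size $l$ is at most
\[ \binom{m}{l}\binom{m'}{l}\left(\frac{l}{m'}\right)^{3l}\leq\left(\frac{e^2ml}{(m')^2}\right)^l\leq4^{-l}. \]
The sum over $l$ is less than $1$, and the lemma follows from Hall's theorem.
\end{proof}

Fix slots as in Lemma~\ref{lem:slots}.
Let $R$ be the set of all $y\in C^m$ for which there is $\mathbf{c}\in C^n$ such that $\{j: y_j\neq g_j(\mathbf{c})\}$ is assignable.
We identify $C^m$ with the set of $r$-tuples of strings from $\{0,1\}^m$.

\begin{lemma}\label{lem:R}
$\near{\eta}^r\subseteq R$ and $|R|\leq2^{4m}$.
\end{lemma}
\begin{proof}
If each of the $r$ strings of $y$ is at distance at most $\eta m$ from an output of $g$, then the corresponding $r$ inputs form a vector $\mathbf{c}$ such that $y_j\neq g_j(\mathbf{c})$ for at most $r\eta m$ positions.
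Therefore, $y\in R$.
An element of $R$ is determined by $\mathbf{c}$, a set of at most $m'$ positions, and the words in these positions.
Thus, $\log|R|\leq rn+m+rm'\leq4m$.
\end{proof}

Let $\bar m$ be the least power of two that is at least $m$, and let $t=\bar m^{d-1}$.
Given $t$ strings $y^p\in C^m$ indexed by $p\in[\bar m]^{d-1}$, we now build an instance $(G,k)$.

An \emph{occurrence} of $i\in[n]$ is a pair $(j,a)$ with $i(j,a)=i$.
Let $\deg(i)$ be the number of occurrences of $i$, and let $w_i=\lfloor\deg(i)/B\rfloor+1$.
Give each occurrence $(j,a)$ of $i$ a point $x_{j,a}\in X$, using each point for at most $w_i$ occurrences of $i$.
The instance is based on the following variables.

\begin{center}
\begin{tabular}{llll}
Type & Variable & Domain & Weight\\
\hline
table & $T_{i,x}$ for $i\in[n]$, $x\in X$ & $K$ & $4w_i$\\
gate & $U_j$ for $j\in[m]$ & $K^q\cup\{1,2,3\}$ & $2$\\
slot & $Z_z$ for $z\in[m']$ & $C$ & $2$\\
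selector & $Y_a$ for $a\in[d-1]$ & $[\bar m]$ & $1$
\end{tabular}
\end{center}

For every variable $V$ and every $\alpha$ in its domain, $G$ has a vertex $[V=\alpha]$ whose weight is the weight of $V$.
Leaving this vertex \emph{out} of a hitting set means that $V$ has the value $\alpha$.
In addition, $G$ has an \emph{output vertex} $o_{j,c}$ of weight $1$ for every $j\in[m]$ and $c\in C$.
In the list of hyperedges below, $\boldsymbol\beta=(\beta_1,\ldots,\beta_q)$ ranges over $K^q$.
\begin{enumerate}[(E1)]
\item
$\{[V=\alpha],[V=\alpha']\}$, for every variable $V$ and all $\alpha\neq\alpha'$.
\item
Every set of at most four vertices $[T_{i,x_l}=\alpha_l]$ with the same $i$, such that no word $c$ has $f_c(x_l)=\alpha_l$ for all $l$.
\item
$\{[U_j=\boldsymbol\beta],[T_{i(j,a),x_{j,a}}=\alpha]\}$, for $a\in[q]$ and $\alpha\neq\beta_a$.
\item
$\{[U_j=a],[U_{j'}=a']\}$, whenever $j\neq j'$ and $\slot(j,a)=\slot(j',a')$.
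\item
$\{[U_j=\boldsymbol\beta],[T_{i(j,1),x_1}=\alpha_1],\ldots,[T_{i(j,q),x_q}=\alpha_q],o_{j,c}\}$,
whenever for every $a\in[q]$ the pairs $(x_{j,a},\beta_a)$ and $(x_a,\alpha_a)$ identify a word $c'_a$, and $c=P_j(c'_1,\ldots,c'_q)$.
\item
$\{[U_j=a],[Z_{\slot(j,a)}=c],o_{j,c}\}$, for $a\in\{1,2,3\}$ and $c\in C$.
\item
$\{[Y_1=p_1],\ldots,[Y_{d-1}=p_{d-1}],o_{j,y^p_j}\}$, for $p\in[\bar m]^{d-1}$ and $j\in[m]$.
\end{enumerate}
All the hyperedges have at most $d$ vertices, since $d\geq q+2\geq4$.
The parameter is
\[ k=m+\sum_V \mathrm{weight}(V)\cdot(|\mathrm{domain}(V)|-1). \]

\begin{lemma}\label{lem:k}
There is a constant $\kappa$, depending only on $d$, such that $m\leq k\leq\kappa m$.
The unweighted version of $(G,k)$ is computed from the strings $y^p$ by a circuit of size $m^{O(1)}$.
\end{lemma}
\begin{proof}
We have $\sum_i w_iB\leq qm+nB\leq(q+1)m$, so the table variables contribute $O(m)$ to $k$.
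Each gate variable contributes $O(1)$.
Since $2^r\leq m$, the slot variables contribute at most $2m'2^r\leq4m$.
The selector variables contribute at most $2dm$.
There are at most $m^2$ output vertices, so the instance has polynomial size.
Only the output vertices in the hyperedges~(E7) depend on the strings.
\end{proof}

\begin{lemma}\label{lem:yes}
If $y^p\in R$ for some $p$, then $(G,k)$ is a yes-instance.
\end{lemma}
\begin{proof}
Let $y=y^p$, and let $\mathbf{c}$ be such that $J=\{j:y_j\neq g_j(\mathbf{c})\}$ is assignable.
Choose distinct slots $\slot(j,a_j)$ for $j\in J$.
Set $Y_a=p_a$ and $T_{i,x}=f_{c_i}(x)$.
For $j\notin J$, set $U_j$ to the tuple of the values of $T_{i(j,a),x_{j,a}}$, $a\in[q]$.
For $j\in J$, set $U_j=a_j$ and $Z_{\slot(j,a_j)}=y_j$.
Set the remaining slot variables arbitrarily.

Let $S$ consist of the vertices $o_{j,y_j}$ and of all the vertices $[V=\alpha]$ such that $\alpha$ is not the value of $V$.
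The weight of $S$ is $k$, and $S$ hits the hyperedges (E1)--(E4), (E6), and~(E7).
Consider a hyperedge~(E5) whose gate and table vertices are not in $S$.
Then $j\notin J$.
For every $a$, the function $f_{c_{i(j,a)}}$ agrees with both pairs that identify $c'_a$, so $c'_a=c_{i(j,a)}$.
Hence $c=g_j(\mathbf{c})=y_j$, and the output vertex of the hyperedge is in $S$.
\end{proof}

\begin{lemma}\label{lem:no}
If $(G,k)$ is a yes-instance, then $y^p\in R$ for some $p$.
\end{lemma}
\begin{proof}
Let $S$ be a hitting set of weight at most $k$.
By~(E1), every variable $V$ has at most one vertex $[V=\alpha]$ outside $S$.
If there is such a vertex, we say that $V$ has the value $\alpha$.
Otherwise, $V$ is \emph{erased}.
Let $W$ be the total weight of the erased variables.
By the definition of $k$, the set $S$ contains at most $m-W$ output vertices.

By~(E2), the values of the variables $T_{i,x}$ for a fixed $i$ form a locally consistent function.
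Call $i$ \emph{good} if fewer than $B/3$ of these variables are erased, and \emph{bad} otherwise.
For a good $i$, let $c_i$ and $u_i$ be given by Lemma~\ref{lem:decode}.
A position $j$ is \emph{spoiled} if one of the following cases occurs.
\begin{enumerate}
\item $U_j$ is erased.
\item $U_j$ has a value $a\in\{1,2,3\}$ and $Z_{\slot(j,a)}$ is erased.
\item $i(j,a)$ is bad for some $a\in[q]$.
\item For some $a\in[q]$, $i=i(j,a)$ is good and $T_{i,x_{j,a}}$ or $T_{i,x_{j,a}+u_i}$ is erased.
\end{enumerate}
An erased gate variable has weight $2$ and spoils one position.
An erased slot variable has weight $2$ and, by~(E4), spoils at most one position.
A bad $i$ spoils at most $\deg(i)\leq w_iB$ positions, and its erased variables have total weight at least $4w_iB/3$.
An erased table variable of a good $i$ has weight $4w_i$ and spoils at most $2w_i$ positions.
Therefore, at most $3W/4$ positions are spoiled.

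Let $j$ be a position that is not spoiled.
If the value of $U_j$ is in $\{1,2,3\}$, then by~(E6), $S$ contains a vertex $o_{j,c}$.
Suppose that the value is $\boldsymbol\beta\in K^q$, and fix $a\in[q]$ and $i=i(j,a)$.
By~(E3), $\beta_a$ is the value of $T_{i,x_{j,a}}$.
Let $x_a=x_{j,a}+u_i$, and let $\alpha_a$ be the value of $T_{i,x_a}$.
By Lemma~\ref{lem:decode}, the pairs $(x_{j,a},\beta_a)$ and $(x_a,\alpha_a)$ identify $c_i$.
Since this holds for every $a$, (E5) implies that $o_{j,g_j(\mathbf{c})}\in S$, where $\mathbf{c}=(c_1,\ldots,c_n)$ and the words of bad indices are arbitrary.

It follows that $m-3W/4\leq m-W$, so $W=0$.
Thus, no position is spoiled, and $S$ contains exactly one output vertex for each position.
Let $p$ be the tuple of the values of the selector variables.
By~(E7), the output vertex for position $j$ is $o_{j,y^p_j}$.
Hence $y^p_j=g_j(\mathbf{c})$ whenever the value of $U_j$ is in $K^q$.
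By~(E4), the set of the other positions is assignable.
Therefore, $y^p\in R$.
\end{proof}

\section{Analysis}

\subsection{From a compression to a circuit}

The next lemma applies to every sufficiently sparse set $R$.

\begin{lemma}\label{lem:protocol}
Let $R\subseteq\{0,1\}^\mu$ be nonempty, let $L\subseteq\{0,1\}^\ell$, and let $t$ be a power of two.
Let $F(y,\omega)$ be a circuit with $\ell$ outputs, where $y=(y^1,\ldots,y^t)$ is a tuple of $\mu$-bit strings.
Suppose that
\begin{enumerate}
\item if no $y^p$ is in $R$, then $F(y,\omega)\notin L$ for every $\omega$,
\item if some $y^p$ is in $R$, then $F(y,\omega)\in L$ for at least half of the strings $\omega$, and
\item $t|R|\leq2^{\mu-\lambda-19}$, where $\lambda=\lceil20(\ell/t+1)\rceil$.
\end{enumerate}
Then there is a nondeterministic circuit, of size polynomial in the size of $F$, that avoids $R$ and accepts at least half of $\{0,1\}^\mu$.
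\end{lemma}
\begin{proof}
Consider the following protocol, whose input is $F$, the parameters, and a string $x\in\{0,1\}^\mu$.
\begin{enumerate}
\item
The verifier uniformly chooses $p\in[t]$, a string $\omega$, and a tuple $y$ with $y^p=x$.
It sends $p$, $\omega$, and $z=F(y,\omega)$.
\item
The prover sends an integer $a$ with $0\leq a\leq t\mu$.
Let $a'=a+\mu-\lambda-6$, which is positive.
\item
The verifier chooses hash functions $h_1$ and $h_2$ on tuples from pairwise independent families, with $a+5$ and $a'$ output bits, respectively.
It sends $h_1$, $h_2$, and $h_1(y)$.
\item
The prover sends tuples $y'$ and $y''$.
The verifier accepts if $y'=y$, $F(y'',\omega)=z$, and $h_2(y'')=0$.
\end{enumerate}
Given $x$ and the first message, let $A'$ be the set of all tuples that $F(\cdot,\omega)$ maps to $z$.
Let $A\subseteq A'$ consist of those whose $p$-th string is $x$, and let $\rho=|A'|/(2^\mu|A|)$.
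Conditioned on the first message, $y$ is uniform in $A$.
For fixed $x,p,\omega$, the probability of $z$ is $|A|/2^{(t-1)\mu}$, and the product of this probability with $\rho$ is $|A'|/2^{t\mu}$.
Hence, for every $Z\subseteq\{0,1\}^\ell$,
\begin{equation}\label{eq:ratio}
\E[\rho\cdot\mathbf{1}_{z\in Z}\mid x,p,\omega]\leq\Pr[F(\tilde y,\omega)\in Z],
\end{equation}
where $\tilde y$ is a uniformly random tuple.

Suppose that $x\in R$.
Fix the first two messages.
The prover learns only $a+5$ further bits about $y$, so $y'=y$ with probability at most $2^{a+5}/|A|$.
A suitable $y''$ exists with probability at most $|A'|/2^{a'}$.
The product of these two bounds is $2^{\lambda+11}\rho$, so the verifier accepts with probability at most $(2^{\lambda+11}\rho)^{1/2}$.
By condition~2, $\Pr[z\notin L]\leq1/2$.
By~\eqref{eq:ratio} and conditions~1 and~3, $\E[\rho\cdot\mathbf{1}_{z\in L}]\leq t|R|/2^\mu\leq2^{-\lambda-19}$.
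By Jensen's inequality, the verifier accepts with probability at most $1/2+2^{-4}<0.6$.

Now let $x$ be uniformly random.
Then $p$, $\omega$, and $y$ are independent and uniform, and $|A|/|A'|$ is the probability of the value $x$ of $y^p$ given $p,\omega,z$.
By the subadditivity of the entropy $H$,
\[ \E\log\frac{|A'|}{|A|}=\frac1t\sum_{p=1}^t H(y^p\mid z,\omega)\geq\frac1tH(y\mid z,\omega)\geq\mu-\frac\ell t. \]
Thus, $\E\log(1/\rho)\leq\ell/t$.
We have $\max(0,\log(1/\rho))\leq\log(1/\rho)+\rho$, and $\E\rho\leq1$ by~\eqref{eq:ratio}.
Markov's inequality now gives $\Pr[\rho<2^{-\lambda}]\leq(\ell/t+1)/\lambda\leq1/20$.
Therefore, at least half of the strings $x$ satisfy $\Pr[\rho<2^{-\lambda}\mid x]\leq1/10$.

Fix such an $x$, and let the prover send $a=\lceil\log|A|\rceil$.
With probability at least $31/32$, $y$ is the only tuple of $A$ with the hash value $h_1(y)$.
If $\rho\geq2^{-\lambda}$, then $|A'|\geq2^{\mu-\lambda+a-1}=2^{a'+5}$, and by Chebyshev's inequality a suitable $y''$ exists with probability at least $31/32$.
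So the verifier accepts with probability at least $1-1/10-1/16>0.8$.
The lemma follows by applying~(F1) to the promise problem defined by the protocol, and then fixing $F$ and the parameters.
\end{proof}

\subsection{Local functions}

The next lemma passes from $r$ strings to one string.
Its first part is a hybrid argument of the kind used by Tzameret and Zhang~\cite{TZ}.

\begin{lemma}\label{lem:product}
Let $g$, $r$, and $\eta$ be as in Section~\ref{sec:construction}.
Suppose that a nondeterministic circuit of size $m^{O(1)}$ avoids $\near{\eta}^r$ and accepts at least half of $(\{0,1\}^m)^r$.
Then there is a nondeterministic circuit of size $m^{O(1)}$ that avoids $\near{\eta/2}$ and accepts at least $3/4$ of $\{0,1\}^m$.
\end{lemma}
\begin{proof}
Let $A_l$ be the set of $l$-tuples of strings that can be extended to an accepted tuple by appending $r-l$ strings from $\near{\eta}$.
The set $A_l$ is accepted by a nondeterministic circuit of size $m^{O(1)}$, which guesses the appended strings together with inputs of $g$.
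The set $A_0$ is empty and $A_r$ has density at least $1/2$.
So for some $l$, the density of $A_l$ exceeds that of $A_{l-1}$ by at least $1/(2r)$.
It follows that there is an $(l-1)$-tuple $\pi\notin A_{l-1}$ such that $A=\{b:(\pi,b)\in A_l\}$ has density at least $1/(2r)$.
Since $\pi\notin A_{l-1}$, the set $A$ is disjoint from $\near{\eta}$.

The new circuit accepts a string if it can guess a string of $A$ at distance at most $\eta m/2$ from it.
This circuit avoids $\near{\eta/2}$ by the triangle inequality.
By~(F3), the strings that it does not accept have density at most $2re^{-\eta^2m/4}$.
This is less than $1/4$, since $m\geq B\geq2^{40r}$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $q\geq2$ and $d\geq q+2$, and suppose that \dhs\ has a sound compression of size $s(k)$.
Assume that either
\begin{enumerate}
\item $s(k)=O(k^d)$ and $m=\Delta n$ for a sufficiently large integer constant $\Delta$, or
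\item $s(k)=o(k^d\log k/\log\log k)$ and $m=\lceil n^{1+\gamma}\rceil$ for an arbitrary constant $\gamma>0$.
\end{enumerate}
Then for every large $n$ and every $q$-local function $g\colon\{0,1\}^n\to\{0,1\}^m$,
there is a nondeterministic circuit of size $n^{O(1)}$ that accepts at least $3/4$ of $\{0,1\}^m$,
and accepts no string at distance at most $20\sqrt{mn}$ from the range of $g$.
\end{theorem}
\begin{proof}
We first choose an integer $r\geq10$ such that, for every large $n$,
\begin{equation}\label{eq:r}
m\geq(32r)^{8r}n \qquad\text{and}\qquad s(k)\leq rm^d/50 \text{ whenever } m\leq k\leq\kappa m.
\end{equation}
In the first case, a sufficiently large constant $r$ satisfies the second inequality, and we take $\Delta\geq(32r)^{8r}$.
In the second case, take $r=\lfloor\gamma\log n/(9\log\log n)\rfloor$.
Then $8r\log(32r)\leq\gamma\log n$ for large $n$, and $s(k)=o(rm^d)$ in the given range of $k$.

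Apply the construction of Section~\ref{sec:construction} with $g$ and $r$.
Let $F(y,\omega)$ be the circuit that builds $(G,k)$ from the $t$ strings and runs the compression with random bits $\omega$.
By Lemma~\ref{lem:k}, $F$ has size $m^{O(1)}$.
Its output can be encoded by exactly $\ell=s(k)+1$ bits.
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, conditions~1 and~2 of Lemma~\ref{lem:protocol} hold with $\mu=rm$.
Since $t\geq m^{d-1}$, we obtain from~\eqref{eq:r} that $\lambda\leq0.4rm+41$.
Therefore,
\[ \mu-\lambda-19\geq6m-60\geq\log t+4m \]
for large $n$, and condition~3 follows from Lemma~\ref{lem:R}.

Lemma~\ref{lem:protocol} gives a circuit that avoids $R\supseteq\near{\eta}^r$ and accepts at least half of its inputs.
Now apply Lemma~\ref{lem:product}.
Finally, $20\sqrt{mn}\leq\eta m/2$, since $m/n\geq2^{40r}$.
\end{proof}

In the terminology of Rudich~\cite{Rudich}, the conclusion implies that $g$ is not a demi-bit generator.
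Thus, if for some fixed $q\geq 2$ there are $q$-local demi-bit generators with arbitrarily large linear stretch,
then \dhs\ has no kernel with $O(k)$ vertices for any $d\geq q+2$.

\subsection{Refuting 3-CNF formulas}

The last step is the reduction of Feige~\cite{Feige} from disjunctions to parity constraints.
We include a proof, since we need it for arbitrary patterns.
In this section we write bits as $\pm1$.
For a pattern whose $j$-th clause has the variables $i(j,1),i(j,2),i(j,3)$, the \emph{parity function} is the 3-local function $g(x)_j=x_{i(j,1)}x_{i(j,2)}x_{i(j,3)}$.

\begin{lemma}\label{lem:sat}
If the parity function of a pattern has a circuit as in the conclusion of Theorem~\ref{thm:local}, then the pattern is refuted by a nondeterministic circuit of size $n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\sigma_{j,a}\in\{-1,1\}$ be the signs.
Under an assignment $x\in\{-1,1\}^n$, the $a$-th literal of clause $j$ is true if $l_{j,a}=\sigma_{j,a}x_{i(j,a)}$ equals $1$.
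Let $b_j=\sigma_{j,1}\sigma_{j,2}\sigma_{j,3}$.
For a $\pm1$ vector $x'=(x'_0,\ldots,x'_n)$, define the bilinear form
\[ \Phi_\sigma(x,x')=\sum_{j=1}^m\Bigl(\sum_a\sigma_{j,a}x_{i(j,a)}x'_0-\sum_{a<a'}\sigma_{j,a}\sigma_{j,a'}x_{i(j,a)}x'_{i(j,a')}\Bigr). \]
The refuting circuit computes the number $\Lambda$ of~(F2) for $\Phi_\sigma$.
It accepts if $\Lambda\leq40\sqrt{mn}$ and the given circuit accepts $b$.

Suppose that $x$ satisfies the formula.
The expression $\sum_a l_{j,a}-\sum_{a<a'}l_{j,a}l_{j,a'}$ equals $4$ if clause $j$ has two true literals, and equals $0$ if it has one or three.
The first case occurs exactly when $b_j\neq g(x)_j$.
Hence, the distance between $b$ and $g(x)$ is $\Phi_\sigma(x,(1,x))/4\leq\Lambda/4$.
If $\Lambda\leq40\sqrt{mn}$, then the given circuit does not accept $b$.
So $\sigma$ is not accepted.

Now let $\sigma$ be uniformly random.
For fixed $x$ and $x'$, $\Phi_\sigma(x,x')$ is a sum of $m$ independent terms with mean $0$ and values in $[-6,6]$.
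By Hoeffding's inequality and a union bound, the maximum of $\Phi_\sigma$ exceeds $20\sqrt{mn}$ with probability at most $2^{2n+1}e^{-400n/72}<1/4$.
The string $b$ is uniform, so the given circuit accepts it with probability at least $3/4$.
Therefore, $\sigma$ is accepted with probability at least $1/2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $d\geq5$.
\begin{enumerate}
\item
Under (H1), \dhs\ has no sound compression of size $O(k^d)$.
In particular, it has no kernel with $O(k)$ vertices.
\item
Under (H2), \dhs\ has no sound compression of size $o(k^d\log k/\log\log k)$.
In particular, it has no kernel with $o(k(\log k/\log\log k)^{1/d})$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that such a compression exists.
Apply Theorem~\ref{thm:local} with $q=3$ to the parity function of an arbitrary pattern, and then apply Lemma~\ref{lem:sat}.
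In the first case we obtain that $\Delta n$ clauses are easy for some constant $\Delta$, contradicting~(H1).
In the second case we obtain that $\lceil n^{1+\gamma}\rceil$ clauses are easy for every $\gamma>0$, contradicting~(H2).
\end{proof}

\section{A compression with false positives}

In this section we show that Theorem~\ref{thm:main} fails if false positives are allowed.
Let $d\geq2$, and let $(G,k)$ be an instance.
We may assume that $k\geq2$ and that $G$ has at least one hyperedge.

We first apply the standard sunflower reduction.
For a proper subset $P$ of a hyperedge, greedily compute a maximal family $\mathcal{F}_P$ of hyperedges that strictly contain $P$ and pairwise intersect exactly in $P$.
If $|\mathcal{F}_P|>k$, then every hitting set of size at most $k$ meets $P$, so we replace all the hyperedges that contain $P$ by the hyperedge $P$.
This decreases the number of hyperedges.
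We repeat this step as long as possible, and then delete the isolated vertices.
If an empty hyperedge appears, we output a fixed no-instance.

In the reduced hypergraph, let $N(P)$ be the set of vertices $v\notin P$ such that $P\cup\{v\}$ is a hyperedge.

\begin{lemma}\label{lem:cover}
The reduced hypergraph has $O(k^d)$ vertices, and $|N(P)|\leq dk$ for every $P$.
Moreover, one can compute in polynomial time a family $\mathcal{P}$ of $O(k^{d-1})$ nonempty sets, each of size less than $d$, with the following property.
A set $S$ is a hitting set if and only if $N(\emptyset)\subseteq S$, and $N(P)\subseteq S$ for every $P\in\mathcal{P}$ that is disjoint from $S$.
\end{lemma}
\begin{proof}
Let $W_P=\bigcup\mathcal{F}_P\setminus P$, where $W_P=\emptyset$ if no hyperedge strictly contains $P$.
Then $|W_P|\leq dk$.
By the maximality of $\mathcal{F}_P$, every hyperedge that strictly contains $P$ meets $W_P$.
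In particular, $N(P)\subseteq W_P$.
Let $\mathcal{P}_0=\{\emptyset\}$ and $\mathcal{P}_{l+1}=\{P\cup\{v\}:P\in\mathcal{P}_l,v\in W_P\}$.
By induction, $|\mathcal{P}_l|\leq(dk)^l$, and every hyperedge of size at least $l$ contains a set from $\mathcal{P}_l$.
So there are $O(k^d)$ hyperedges and $O(k^d)$ vertices.
Also, every hyperedge of size $l$ has the form $P\cup\{v\}$ with $P\in\mathcal{P}_{l-1}$ and $v\in N(P)$.
Thus, we can take $\mathcal{P}=\mathcal{P}_1\cup\cdots\cup\mathcal{P}_{d-1}$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $d\geq2$, \dhs\ has a compression of size $O(k^d)$ to a language $L$,
such that a yes-instance is always mapped into $L$, and a no-instance is mapped into $L$ with probability at most $2^{-k}$.
\end{theorem}
\begin{proof}
Let $n$ be the number of vertices of the reduced hypergraph, and let $\lambda=\lceil\log(n+1)\rceil=O(\log k)$.
A pair of vertex sets of size at most $dk$ can be encoded by $O(k\log k)$ bits.
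Choose a function $h$ from such pairs to $\{0,1\}^w$ from a $2\lambda$-wise independent family, where $w=ck$ for a sufficiently large constant $c$.
Using a random polynomial of degree less than $2\lambda$ over a field of size $2^{O(k\log k)}$, the function $h$ is described by $O(k\log^2k)$ bits.
The output consists of $n$, $k$, $h$, $N(\emptyset)$, $\mathcal{P}$, and the values $h_P=h(P,N(P))$ for $P\in\mathcal{P}$.
Its size is $O(k^d)$.

A set $S$ of at most $k$ vertices \emph{passes} if $N(\emptyset)\subseteq S$, and for every $P\in\mathcal{P}$ disjoint from $S$ there is a set $N\subseteq S$ with $h(P,N)=h_P$.
Let $L$ consist of the outputs for which some set passes.
By Lemma~\ref{lem:cover}, every hitting set of size at most $k$ passes.

Now suppose that $(G,k)$ is a no-instance.
Consider a set $S\supseteq N(\emptyset)$ of size at most $k$.
We say that $S$ \emph{violates} $P\in\mathcal{P}$ if $P\cap S=\emptyset$ and $N(P)\not\subseteq S$.
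By Lemma~\ref{lem:cover}, $S$ violates at least one set.
If $S$ violates at least $l$ sets, where $l\leq\lambda$, then $S$ passes with probability at most $2^{(k-w)l}$.
Indeed, fix $l$ violated sets.
For each of them there are at most $2^k$ choices of $N$, all different from $N(P)$, and the $2l$ hash values involved are independent.

There are at most $2^{\lambda k}$ sets $S$.
Hence, the probability that some set that violates at least $\lambda$ sets passes is at most $2^{(2k-w)\lambda}$.

Suppose that $S$ violates fewer than $\lambda$ sets.
Adding one vertex of each violated set to $S$ gives a hitting set $S'$ of size less than $k+\lambda$.
Let $S''\subseteq S'$ be a minimal hitting set.
Since $(G,k)$ is a no-instance, $|S''|>k$, and therefore $|S'\setminus S''|<\lambda$.
Branching on a hyperedge that is not yet hit shows that there are at most $d^{k+\lambda}$ minimal hitting sets of size at most $k+\lambda$.
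The set $S$ is determined by $S''$, $S'\setminus S''$, and $S'\setminus S$.
So there are at most $d^{k+\lambda}(n+1)^{2\lambda}=2^{O(k)}$ such sets $S$, and each of them passes with probability at most $2^{k-w}$.
For a sufficiently large $c$, the probability that any set passes is at most $2^{-k}$.
\end{proof}

\end{document}
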